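\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Abelian subgroups and the largest character degree]
{A simpler proof of the Hung--Yang bounds for abelian and nilpotent
subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


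\begin{abstract}
Hung and Yang showed that an abelian $\pi$-subgroup $H$ of a finite
group $G$ satisfies $|H\bO_\pi(G)/\bO_\pi(G)|\leq b(G)$, where $b(G)$
is the largest character degree of $G$. We give a proof which handles
the groups of Lie type uniformly and assumes no bounds on their
abelian subgroups. The method also proves their theorem on nilpotent
subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Write $b(G)$ for the largest degree of an irreducible character of a
finite group $G$, and $\bF(G)$ for its Fitting subgroup. Gluck
\cite{Gluck} conjectured that $|G:\bF(G)|\leq b(G)^2$ when $G$ is
solvable, and a proof has appeared in a recent preprint of Zhang
\cite{Zhang}. For arbitrary finite groups the inequality holds with
exponent $4$, by Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN}.

Hung and Yang \cite{HY} found that exponent $1$ suffices for abelian
subgroups. Below, $\pi(n)$ is the set of primes dividing $n$ and
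$\bO_\pi(G)$ is the largest normal $\pi$-subgroup of $G$.

\begin{theorem}[Hung--Yang]\label{thm-ab}
If $H$ is an abelian subgroup of a finite group $G$ and
$\pi=\pi(|H|)$, then $|H\bO_\pi(G)/\bO_\pi(G)|\leq b(G)$.
\end{theorem}

Their second theorem extends the bounds for Sylow subgroups obtained
by Qian and Shi \cite{QS}, Lewis \cite{Lewis}, and Qian and Yang
\cite{QY}.

\begin{theorem}[Hung--Yang]\label{thm-nil}
If $H\neq1$ is a nilpotent subgroup of a nonabelian finite group $G$,
$\pi=\pi(|H|)$ and $p=\min\pi$, then
$|H\bO_\pi(G)/\bO_\pi(G)|\leq (b(G)^p/p)^{1/(p-1)}$.
\end{theorem}

In both theorems the difficulty lies with subgroups of $\Aut(S)$ for
$S$ simple of Lie type. The proofs in \cite{HY}, the only ones we know
of, start from Vdovin's work on the largest abelian and nilpotent
subgroups of simple groups \cite{Vdovin-ab,Vdovin-nil} and from the
lists of centralizers of semisimple elements. They then go through the
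families one at a time, writing out representative ones and checking
some small groups by computer.

We replace all of this by two short arguments. Let $\ell$ be the
characteristic of $S$ and let $A\leq\Aut(S)$ be abelian. If $\ell$
divides $|A\cap S|$, then the $\ell'$-part of $A$ has a regular orbit
on a section of an $\ell$-subgroup of $S$, and this gives
$|A|\leq|S|_\ell$ with no exceptions. Otherwise $A\cap S$ normalizes a
maximal torus, and we count fixed points on that torus. The reduction
to simple groups also becomes shorter: it needs neither wreath
products nor regular orbits on power sets. We still use the
classification of finite simple groups, and we consult \cite{Atlas}
for the sporadic groups, the Tits group and a few small character
degrees.

The division into a parabolic case and a torus case is a standard
device; compare \cite{Vdovin-nil}, and see \cite{Serre} for the use of
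invariant tori in bounding finite subgroups. From \cite{HY} we keep
the treatment of the sporadic groups, the splitting of $H$ along the
centralizer of a normal subgroup, and the use of non-invariant
characters when $b(S)$ is too small. No result of \cite{HY} or of
\cite{Vdovin-ab,Vdovin-nil} is assumed.

Section~\ref{sec-simple} bounds the abelian subgroups of almost simple
groups, and Section~\ref{sec-proof} deduces Theorem~\ref{thm-ab}. The
additions needed for Theorem~\ref{thm-nil} are in
Section~\ref{sec-nil}.

\section{Abelian subgroups of almost simple groups}\label{sec-simple}

By a simple group of Lie type we mean a nonabelian simple group
$S=\bO^{\ell'}(\cG^F)$, where $\cG$ is an adjoint simple algebraic
group in characteristic $\ell$ and $F$ is a Steinberg endomorphism.
Let $r$ be the rank of $\cG$ and $N$ its number of positive roots. We
recall four standard facts.

\begin{enumerate}
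\item[(a)] \cite[\S\S1.15, 2.5]{GLS} Let $\Gamma\geq\cG$ be the
automorphism group of $\cG$ as an algebraic group. The index
$|\Gamma:\cG|$ is $6$ in type $D_4$, is $2$ in the other types $A_r$
$(r\geq2)$, $D_r$, $E_6$, and is $1$ otherwise. Let $\tau$ be the
standard Frobenius map over $\mathbb F_\ell$, or its square root when
$(\cG,\ell)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$. Then $F$ lies in
$\Gamma\rtimes\langle\tau\rangle$, and restriction to $S$ identifies
$\bC_{\Gamma\langle\tau\rangle}(F)/\langle F\rangle$ with $\Aut(S)$.

\item[(b)] \cite[\S\S22, 24, 25]{MT} Each $\sigma\in\Gamma\tau^i$ with
$i\geq1$ is a Steinberg endomorphism. Put $q_\sigma=\ell^i$, or
$q_\sigma=\ell^{i/2}$ if $\tau$ is a square root. Then
$|\cG^\sigma|_\ell=q_\sigma^N$, and
$|\cT^\sigma|\leq(q_\sigma+1)^{\dim\cT}$ for every $\sigma$-stable
torus $\cT$.

\item[(c)] (Borel--Tits; \cite[\S3.1 and Theorem 2.6.5]{GLS}) If
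$1\neq Q=\bO_\ell(\bN_S(Q))$, then $Q$ is the unipotent radical of a
proper parabolic subgroup of $S$, and $\bC_{\Aut(S)}(Q)\leq Q$.

\item[(d)] \cite[II.5.16]{SS} A nilpotent $\ell'$-subgroup of
$\cG^\sigma$ normalizes a $\sigma$-stable maximal torus.
\end{enumerate}

Put $q=q_F$. Since $S$ is simple, $q\geq\ell$, and the Steinberg
character gives $b(S)\geq|S|_\ell=q^N$. We treat $\Al_5$ as an
alternating group, and $\Al_6$ and $\PSL_3(2)$ as $\PSL_2(9)$ and
$\PSL_2(7)$. Thus in type $A_1$ we have $q\geq7$ and $b(S)=q+1$, and
$q=2$ occurs only for $r\geq3$.

To each $H\leq\Aut(S)$ we attach an endomorphism $\sigma$ and integers
$e$ and $g$, which measure its field and graph parts. Let $\tilde H$
be the preimage of $H$ under (a). Choose
$\sigma\in\tilde H\cap\Gamma\tau^i$ with $i\geq1$ least, so that
$\tilde H=(\tilde H\cap\Gamma)\rtimes\langle\sigma\rangle$. Write
$q=q_\sigma^e$ and $g=|\tilde H\cap\Gamma:\tilde H\cap\cG|$. Then
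\begin{equation}\label{eq-ge}
|H:H\cap\cG^F|=ge\qquad\text{and}\qquad \bC_{\cG^F}(H)\leq\cG^\sigma.
\end{equation}
The inclusion holds because $[y,\sigma]\in\cG\cap\langle F\rangle=1$
for $y\in\bC_{\cG^F}(H)$. Moreover,
\begin{equation}\label{eq-num}
ge(q+1)^r\leq q^N\qquad\text{unless $\cG$ has type $A_1$ or $A_2$.}
\end{equation}
Indeed, here $N\geq2r$, and outside type $D_4$ we have
$ge\leq2\log_2q\leq(q^2/(q+1))^r$, the last inequality being valid for
$q=2$, $r\geq3$ and for $q\geq\sqrt8$, $r\geq2$. In type $D_4$ the
bound for $ge$ is three times as large, but $N=2r+4$.

The first lemma is well known.

\begin{lemma}\label{lem-reg}
Let an abelian group $A$ act faithfully on a direct product $V$ of
groups of prime order, with $(|A|,|V|)=1$. Then $A$ has a regular
orbit on $V$.
\end{lemma}

\begin{proof}
By Maschke's theorem $V$ is a direct product of irreducible modules
$V_i$. Choose $1\neq v_i\in V_i$. An element fixing $\prod v_i$ fixes
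every $A$-conjugate of every $v_i$, and so is trivial.
\end{proof}

\begin{lemma}\label{lem-par}
Let $S$ be of Lie type and let $H=P\times R\leq\Aut(S)$ be nilpotent,
with Sylow $\ell$-subgroup $P$. Suppose that $P\cap S\neq1$. Let $Q$ be
maximal among the $H$-invariant $\ell$-subgroups of $S$ containing
$P\cap S$, and put
\[D=\bC_Q(P),\qquad V=D/\Phi(D)\bC_D(R),\qquad x=|P:P\cap S|.\]
Then $R$ acts faithfully on $V$, and $x|D|\leq q^N$. If $H$ is
abelian, then $|H|\leq q^N$.
\end{lemma}

\begin{proof}
By maximality $Q=\bO_\ell(\bN_S(Q))$, so $\bC_{\Aut(S)}(Q)\leq Q$ by
(c). Hence $R$ is faithful on $Q$. By Thompson's $P\times Q$ lemma
\cite[Theorem 4.31]{IsaacsFGT}, a subgroup of $R$ centralizing
$\bC_Q(P)$ centralizes $Q$. So $R$ is faithful on $D$ and, the action
being coprime, on $V$.

Apply \eqref{eq-ge} to $P$. We get $x=ge$, where $g=1$ or
$g=\ell\leq3$, and $|D|\leq q_\sigma^N$. If $e=1$, then either $x=1$,
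or $x=\ell$ and $D<Q$ because $P\not\leq Q$. Either way
$x|D|\leq|Q|\leq q^N$. If $e>1$, note that $q_\sigma^N\geq2g$, as
$g>1$ forces $N\geq3$ and $q_\sigma\geq2$. So
$x\leq(2g)^{e-1}\leq q_\sigma^{N(e-1)}$, and again $x|D|\leq q^N$.

If $H$ is abelian, then $P\cap S\leq\bC_D(R)$, and Lemma~\ref{lem-reg}
gives $|R|\leq|V|\leq|D:\bC_D(R)|$. Therefore
$|H|=x|P\cap S||R|\leq x|D|\leq q^N$.
\end{proof}

\begin{lemma}\label{lem-tor}
If $q_\sigma\geq\ell$, then every abelian $\ell'$-subgroup $R$ of
$\cG^\sigma$ has order at most $(q_\sigma+1)^r$.
\end{lemma}

\begin{proof}
By (d), $R$ normalizes a $\sigma$-stable maximal torus $\cT$. Take an
unrefinable chain of $R$-invariant subtori
\[\bC_\cT(R)^\circ=\cT_0<\cT_1<\dots<\cT_m=\cT.\]
The rational cocharacter space of $\cT_i/\cT_{i-1}$ is a nontrivial
irreducible $\mathbb QR$-module. So $R$ acts on this torus as a cyclic
group of some order $d_i>1$, and a generator $a$ has the cyclotomic
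polynomial $\Phi_{d_i}$ as its characteristic polynomial. Thus
$\cT_i/\cT_{i-1}$ has dimension $\varphi(d_i)$, and $R$ fixes at most
$\det(1-a)=\Phi_{d_i}(1)$ of its points. An element of $R$ acting
trivially on all these factors centralizes $\cT$, and so lies in
$\cT$. As $\cT_0$ is $\sigma$-stable, we obtain
\[|R:R\cap\cT|\leq\prod_{i=1}^m d_i,\qquad
|R\cap\cT|\leq(q_\sigma+1)^{\dim\cT_0}\prod_{i=1}^m\Phi_{d_i}(1).\]

It remains to see that $d\,\Phi_d(1)\leq(q_\sigma+1)^n$ for $d=d_i$
and $n=\varphi(d)$. If $d=2$, then $\ell$ is odd and
$4\leq q_\sigma+1$. For $d=3,4,6$ the left side is $9,8,6$, which is
at most $3^n$. For all other $d$ we have $n\geq4$ and
$d\,\Phi_d(1)\leq n^2(n+1)\leq3^n$.
\end{proof}

\begin{theorem}\label{thm-simple-ab}
Let $S$ be a nonabelian simple group and $A\leq\Aut(S)$ be abelian.
Then $|A|\leq b(S)$, except when $S=\Al_5$ and $|A|=6$.
\end{theorem}

\begin{proof}
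1) \textbf{Alternating groups.} Let $S=\Al_n$ with $n\neq6$, so that
$A\leq\Sy_n$. As $A$ induces a regular group on each orbit, $|A|$ is
at most the product of the orbit lengths, and so $|A|\leq3^{n/3}$.
This settles $n=5$. For $n\geq6$ we have $b(\Al_n)\geq3^{n/3}$. Up to
$n=11$ this follows from $b(\Al_6)=10$, $b(\Al_7)=35$ and
$b(\Al_8)=70$, and beyond that by induction from
$\Al_6\times\Al_{n-6}\leq\Al_n$.

\medskip

2) \textbf{Groups of Lie type.} By Lemma~\ref{lem-par} we may assume
that $A\cap S$, and hence $A\cap\cG^F$, is an $\ell'$-group.
Lemma~\ref{lem-tor}, applied to $F$, gives $|A|\leq ge(q+1)^r$. By
\eqref{eq-num} only the types $A_1$ and $A_2$ remain.

For these we apply Lemma~\ref{lem-tor} to $\sigma$ instead, as
\eqref{eq-ge} allows, and get $|A|\leq ge(q_\sigma+1)^r$. Now
$e(q_\sigma+1)^r\leq(q_\sigma^e+1)^r$ unless $r=1$ and $q_\sigma=e=2$,
which is the excluded group $\Al_5$. So $|A|\leq q+1=b(S)$ in type
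$A_1$. In type $A_2$ we have $|A|\leq2(q+1)^2$. This is at most $q^3$
for $q\geq4$, and for $q=3$ it equals $32=b(\PSU_3(3))<b(\PSL_3(3))$.

\medskip

3) \textbf{Sporadic groups and the Tits group.} A nilpotent subgroup
of $S$ lies in a Sylow subgroup or in the centralizer of an element
whose order is a product of two distinct primes. The orders of all
these subgroups can be read from \cite{Atlas}. They are at most
$b(S)/2$, except for the Sylow $2$-subgroup of the Tits group, which
is nonabelian of order $2^{11}=b(S)$. Hence $|A\cap S|\leq b(S)/2$,
and $|\Out(S)|\leq2$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-ab}}\label{sec-proof}

For a group $H$ acting by automorphisms on a group $X$, put
\[b_H(X)=\max_{\theta\in\Irr(X)}|H:H_\theta|\,\theta(1),\]
where $H_\theta$ is the stabilizer of $\theta$. Clearly
$b_H(X)\geq b_K(X)\geq b(X)$ for $K\leq H$.

\begin{lemma}\label{lem-prod}
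Let $X=X_1\times X_2$ with both factors $H$-invariant, and let
$K=\bC_H(X_1)$. Then $b_H(X)\geq b_{H/K}(X_1)\,b_K(X_2)$.
\end{lemma}

\begin{proof}
Let $\theta_i\in\Irr(X_i)$. Since $K\leq H_{\theta_1}$, the $H$-orbit
of $\theta_1\times\theta_2$ has length at least
$|H:H_{\theta_1}||K:K_{\theta_2}|$.
\end{proof}

\begin{lemma}\label{lem-soc}
Let $H\leq G$ have order prime to $|\bF(G)|$. Then $H$ acts faithfully
on a group $X$ such that $b_H(X)\leq b(G)$ and
\begin{equation}\label{eq-X}
X=V\times S_1\times\dots\times S_k,
\end{equation}
where $V$ is a direct product of groups of prime order not dividing
$|H|$, and the $S_i$ are nonabelian simple.
\end{lemma}

\begin{proof}
We use two results of Gasch\"utz \cite[III.4.2, III.4.4]{Huppert}:
$\bF(G/\Phi(G))=\bF(G)/\Phi(G)$, and if $\Phi(G)=1$ then every abelian
normal subgroup of $G$ has a complement. By the first we may assume
that $\Phi(G)=1$. Let $X$ be the socle of $G$. It has the form
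\eqref{eq-X} with $V=\bZ(X)\leq\bF(G)$. If $M$ is a complement to $V$,
then $\bC_M(X)$ is normal in $G=VM$ and meets $X$ trivially, so it is
trivial. Thus $\bC_G(X)=V$, and $H$ is faithful on $X$. Clifford's
theorem gives $b_H(X)\leq b(G)$.
\end{proof}

The Fitting subgroup of $G/\bO_\pi(G)$ is a $\pi'$-group, and
$b(G/\bO_\pi(G))\leq b(G)$. So Theorem~\ref{thm-ab} follows from the
next statement.

\begin{theorem}\label{thm-ab2}
If $H$ is an abelian subgroup of a finite group $G$ and
$(|H|,|\bF(G)|)=1$, then $|H|\leq b(G)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-soc} it suffices to show that $|H|\leq b_H(X)$
whenever an abelian group $H$ acts faithfully on a group $X$ as in
\eqref{eq-X}. We use induction on $|X|$. If $k=0$, apply
Lemma~\ref{lem-reg} to $\Irr(V)$. If $X=S_1$, apply
Theorem~\ref{thm-simple-ab}. In its exceptional case $H$ contains an
odd permutation, which interchanges the two characters of $\Al_5$ of
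degree $3$, so that $b_H(X)\geq6$.

In general, write $X=X_1\times X_2$, where $X_1$ is the product of the
$H$-conjugates of $S_1$ and $X_2$ is the product of the other factors,
including $V$. Let $K=\bC_H(X_1)$. Then $H/K$ is faithful on $X_1$ and
$K$ is faithful on $X_2$. If $X_2\neq1$, induction and
Lemma~\ref{lem-prod} give $b_H(X)\geq|H/K||K|=|H|$.

So let $X=X_1$. Then $L=\bN_H(S_1)$ has index $k$ in $H$. Since $H$ is
abelian and transitive on the $S_i$, an element centralizing $S_1$
centralizes $X$. Hence $L$ is faithful on $S_1$, and
\[b_H(X)\geq b_L(S_1)\,b(S_1)^{k-1}\geq2^{k-1}|L|\geq k|L|=|H|.\qedhere\]
\end{proof}

\section{Nilpotent subgroups and proof of Theorem
\ref{thm-nil}}\label{sec-nil}

Fix a prime $p$. In this section $H$ is a nilpotent group whose order
has no prime divisor less than $p$, and
\[w(H)=(p|H|^{p-1})^{1/p}.\]
We have $w(1)<2$. If $H\neq1$, then $w(H)=|H|/(|H|/p)^{1/p}\leq|H|$,
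and this number does not decrease when $p$ is replaced by the least
prime divisor of $|H|$. Since $(\log t)/(t-1)$ is decreasing, we also
have
\begin{equation}\label{eq-st}
s^{t-1}\leq t^{s-1}\qquad\text{for } s\geq t\geq2.
\end{equation}
As in \cite{HY}, regular orbits are replaced by a theorem of Isaacs.

\begin{lemma}[{\cite[Theorem B]{Isaacs}}]\label{lem-isaacs}
If $H\neq1$ acts faithfully on a group $V$ of coprime order, then
$|\bC_H(v)|\leq(|H|/p)^{1/p}$ for some $v\in V$. That is, some orbit
has length at least $w(H)$.
\end{lemma}

\begin{theorem}\label{thm-simple-nil}
If $S$ is a nonabelian simple group and $H\leq\Aut(S)$, then
$w(H)\leq b_H(S)$.
\end{theorem}

\begin{proof}
We may assume that $H\neq1$ and that $p$ is the least prime divisor of
$|H|$.

\medskip

1) \textbf{Alternating groups.} For $H\leq\Sy_n$ we show
$|H|^{p-1}\leq p^{n-1}$ by induction on $n$. If $H$ has $s\geq2$
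orbits, induction gives the better bound $p^{n-s}$. If $H\neq1$ is
transitive, a maximal subgroup containing a point stabilizer is normal
of prime index $s$ and has $s$ orbits. So
$|H|^{p-1}\leq s^{p-1}p^{n-s}\leq p^{n-1}$ by \eqref{eq-st}. Hence
$w(H)\leq p^{n/p}\leq3^{n/3}\leq b(\Al_n)$ for $n\geq7$. For $n=5$,
either $|H|\leq5$, or $p=2$ and $|H|\leq8$; so $w(H)\leq5$.

\medskip

2) \textbf{Lie type, with $\ell$ dividing $|H\cap S|$.} Use the
notation of Lemma~\ref{lem-par} and its proof. Put $z=|V|$ if
$R\neq1$, and $z=\ell$ if $R=1$. Then
\[w(H)^p\leq q^{N(p-1)}x^{p-1}z.\]
This is clear for $R=1$. Otherwise it follows from $w(R)\leq z$
(Lemma~\ref{lem-isaacs}) and
$|P\cap S|z\leq|\bC_Q(R)||D:\bC_D(R)|\leq|Q|$. As $p\leq\ell$, it
suffices to prove $x^{\ell-1}z\leq q^N$.

Since $1\neq\bZ(P)\cap S\leq\bC_D(R)$, we have $z\leq|D|$, and
$z\leq|D|/\ell$ if $R\neq1$. If $e>1$, then $e\geq\ell$, and
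\eqref{eq-st} gives
\[x^{\ell-1}\leq(\ell g^{\ell-1})^{e-1}\leq q_\sigma^{N(e-1)}
\leq q^N/|D|.\]
If $e=1$ and $x\leq2$, then $x^{\ell-1}z\leq x|D|\leq q^N$. In the
remaining case $x=\ell=3$ and $N=12$, and
$9z\leq\max(3|D|,27)\leq q^N$.

\medskip

3) \textbf{Lie type, with $\ell$ not dividing $|H\cap S|$.} By (d),
$H\cap\cG^F$ normalizes an $F$-stable maximal torus. Let $E$ be its
image in the Weyl group $W$. Then $E$ is an $\ell'$-group and
\[|H|\leq m|E|,\qquad\text{where } m=ge(q+1)^r.\]

Let $p=2$, so that we need $2|H|\leq b(S)^2$. Outside types $A_1$ and
$A_2$ we have $2|W|\leq2^N\leq q^N$, and \eqref{eq-num} applies. In
type $A_2$, $2|H|\leq24(q+1)^2\log_\ell q\leq q^6$. In type $A_1$,
$2|H|\leq2\gcd(2,q-1)(q+1)\log_\ell q\leq(q+1)^2$.

Let $p$ be odd and $r\geq2$. Then $m\leq q^N$, by \eqref{eq-num} or,
in type $A_2$, because $g=1$. If $E=1$, then $|H|\leq q^N$. If
$|E|=3$, then $p=3$ and $w(H)^3\leq27m^2\leq q^{3N}$. So let
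$|E|\geq5$, which forces $r\geq4$ and excludes type $D_4$. In type
$A_4$ we have $|H|\leq5(q+1)^4\log_2q\leq q^{10}$. In the other types
$N\geq3r$. The group $E\leq\GL_r(\mathbb Z)$ has odd order, so it
remains faithful modulo $2$, and Lemma~\ref{lem-isaacs} gives
$w(E)\leq2^r$. Therefore
\[w(H)\leq m\,w(E)\leq2(2q+2)^r\log_2q\leq q^{3r}\leq q^N.\]

Finally let $p$ be odd and $S=\PSL_2(q)$. Then $E=1$ and
$|H|\leq e(q+1)$. A faithful character $\lambda$ of the split torus of
$S$, which is cyclic of order $n=(q-1)/\gcd(2,q-1)$, gives a principal
series character $\theta\in\Irr(S)$ of degree $q+1$. It is
$\PGL_2(q)$-invariant and determines $\{\lambda,\lambda^{-1}\}$. If
$q=q_1^s$ with $s\geq3$, then $q_1+1<n$, so
$q_1\not\equiv\pm1\pmod n$ and the field automorphism
$t\mapsto t^{q_1}$ moves $\theta$. As $e$ is odd, it follows that
$|H:H_\theta|=e$, and so $|H|\leq b_H(S)$.

\medskip

4) \textbf{Sporadic groups and the Tits group.} The proof of
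Theorem~\ref{thm-simple-ab} shows that $|H\cap S|\leq b(S)$, which
suffices if $H\leq S$. Otherwise $p=2$ and
$w(H)^2\leq4b(S)\leq b(S)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nil}]
If $H\leq\bO_\pi(G)$, the bound holds because $b(G)\geq2$. Otherwise
we pass to $G/\bO_\pi(G)$ and must prove $w(H)\leq b(G)$. By
Lemma~\ref{lem-soc} it suffices to show that $w(H)\leq b_H(X)$
whenever $H$ acts faithfully on a group $X$ as in \eqref{eq-X}, with
$H\neq1$ or $k\geq1$. We use induction on $|X|$. The case $k=0$ is
Lemma~\ref{lem-isaacs} applied to $\Irr(V)$, and the case $X=S_1$ is
Theorem~\ref{thm-simple-nil}.

Define $X_1$, $X_2$ and $K$ as in the proof of Theorem~\ref{thm-ab2},
and suppose that $X_2\neq1$. If $K=1$, apply induction to $X_1$. If
not, Lemma~\ref{lem-prod} and induction give
$b_H(X)\geq w(H/K)w(K)\geq w(H)$.

So let $X=X_1$ and $k\geq2$. A maximal subgroup $L$ of $H$ containing
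$\bN_H(S_1)$ is normal of prime index $s\geq p$ and has $s$ orbits on
the $S_i$. Split these off one at a time with Lemma~\ref{lem-prod}. We
obtain sections $L_1,\dots,L_s$ of $L$ with $\prod|L_j|=|L|$, each
faithful on the product of the factors in one orbit. By induction and
\eqref{eq-st},
\[b_H(X)^p\geq\prod_{j=1}^s w(L_j)^p=p^s|L|^{p-1}
\geq p\,(s|L|)^{p-1}=w(H)^p.\qedhere\]
\end{proof}

\end{document}
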